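\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\reg}{\mathrm{reg}}

\title[Subadditivity of ages and the index conjecture]
{Subadditivity of ages on cones and its application to Shokurov's index conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

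\begin{document}

\begin{abstract}
We prove Shokurov's index conjecture, in every dimension, for klt varieties all of whose singularities are quasi-homogeneous. The Cartier index of the canonical divisor at a point is bounded in terms of the dimension and the denominator of the minimal log discrepancy. This settles the conjecture for isolated quasi-homogeneous klt singularities and for quotients of smooth varieties by arbitrary reductive groups.

The proof rests on two properties of the age of a finite-order automorphism of a klt cone. The age is subadditive, and a group acting on the volume form through a character of large order yields a nontrivial automorphism of small age.
\end{abstract}

\maketitle

\section{Introduction}

The denominator of the minimal log discrepancy of a klt singularity divides the Cartier index of its canonical divisor. Shokurov predicted a converse.

\begin{conj}[Index conjecture, cf.\ \cite{Kaw15}]\label{conj}
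For $n\in\ZZ_{>0}$ and $a\ge 0$, there is an integer $R$ with the following property. If $x$ is a closed point of a normal $\QQ$-Gorenstein variety $X$ of dimension $n$ and $\mld_x(X)=a$, then the Cartier index of $K_X$ at $x$ is at most $R$.
\end{conj}

The known cases include the following.
\begin{enumerate}
\item[(\ref{conj}.1)] Surfaces (see \cite{CH21}).
\item[(\ref{conj}.2)] Terminal threefolds, by Kawamata \cite{Kaw92}, and canonical threefolds, by Kawakita \cite{Kaw15}.
\item[(\ref{conj}.3)] Toric singularities, by Ambro \cite{Amb09}.
\item[(\ref{conj}.4)] Quotients of smooth varieties by finite groups, by Nakamura and Shibata \cite{NSa}.
\end{enumerate}
Some restriction on the singularities is necessary.
\begin{enumerate}
\item[(\ref{conj}.5)] Nakamura and Shibata \cite{NSb} found a counterexample that is not klt.
\end{enumerate}

The problem is therefore to prove the conjecture for klt singularities. In (\ref{conj}.3) and (\ref{conj}.4), the minimal log discrepancy is given by an explicit formula in terms of lattice points or eigenvalues. We treat a larger class, which is defined by a geometric condition.

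\begin{defi}\label{defi:cone}
A \emph{cone} is a normal affine variety $Y$ with a faithful $\Gm$-action such that $\CC[Y]$ is non-negatively graded with degree zero part $\CC$. Its vertex is denoted by $o$. A variety is \emph{locally conical} if its analytic germ at every closed point is isomorphic to the germ of a cone at its vertex.
\end{defi}

\begin{thm}[$=$ Theorem \ref{thm:main}]\label{thm:intro}
For $n,q\in\ZZ_{>0}$, there is an integer $R(n,q)$ with the following property. Let $X$ be a locally conical klt variety of dimension $n$, and let $x\in X$ be a closed point such that $q\cdot\mld_x(X)\in\ZZ$. Then the Cartier index of $K_X$ at $x$ is at most $R(n,q)$.
\end{thm}

We assume no bound on the weights, the embedding dimension or the local volume.

\begin{cor}[$=$ Corollary \ref{cor:main}]\label{cor:intro}
Conjecture \ref{conj} holds in every dimension for
\begin{enumerate}
\item isolated quasi-homogeneous klt singularities, and
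\item $\QQ$-Gorenstein singularities of quotients $V/\!\!/G$, where $V$ is a smooth affine variety and $G$ is a reductive group.
\end{enumerate}
In \textup{(2)}, the bound is independent of $V$ and $G$, and in particular of their dimensions.
\end{cor}

Case (2) contains (\ref{conj}.3) and (\ref{conj}.4). To our knowledge, both (1) and (2) are new. We do not prove the conjecture for all klt singularities: our argument uses a cone structure at $x$ and at the points near $x$.

The proof takes place on the index one cover $Y$ of $X$. To an automorphism $t$ of $Y$ of finite order we attach its \emph{age} $\alpha_Y(t)$, using the twisted arcs of Denef and Loeser \cite{DL02}. For a linear automorphism of $\CC^n$ this is the usual age, which is subadditive on commuting elements. We extend this inequality to singular cones.

\begin{thm}[$=$ Theorem \ref{thm:sub}]\label{thm:subintro}
Let $Y$ be a Gorenstein klt cone. Let $t_1,t_2$ be automorphisms of finite order that commute with each other and with $\Gm$. Then
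\[
\alpha_Y(t_1t_2)\le\alpha_Y(t_1)+\alpha_Y(t_2).
\]
\end{thm}

We prove this by making two twisted points of a disc collide and counting dimensions. The count is an analytic variant of the finite-dimensional models of arc spaces in \cite{GK00,Dri02}; see also \cite{KN15}. The discs come from weak approximation for isotrivial families \cite{TZ19} and from Z.~Xu's theorem on rational curves in the smooth locus of a klt Fano variety \cite{Xu26}.

The second ingredient is Proposition \ref{prop:small}, which produces automorphisms of small age. It follows from Birkar's theorem on singularities of Fano fibrations \cite{Bir23}, and it plays the role that Diophantine approximation plays in the toric case. We decompose a family of arcs computing $\mld_x(X)$ along a sequence of cones, each a transversal slice of the previous one. For isolated cones, the first step of this decomposition corresponds to the orbifold description of the minimal log discrepancy used by Li and Zhou \cite{LZ}. We then apply Proposition \ref{prop:small} to the product of these cones. If the index is too large, Theorem \ref{thm:subintro} yields a divisor over $x$ whose log discrepancy is less than the minimum.

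Section \ref{sec:pre} collects facts on cones and ages. Section \ref{sec:small} constructs automorphisms of small age. Section \ref{sec:disc} contains the dimension count, and Section \ref{sec:sub} deduces Theorem \ref{thm:subintro} from it. The main theorem is proved in Section \ref{sec:main}.

\section*{Notation}
\begin{itemize}
\item We work over $\CC$. We put $\ee(\lambda)=\exp(2\pi\sqrt{-1}\lambda)$, and $\{\lambda\}$ is the fractional part of $\lambda$.
\item On a cone, $\ee(\lambda)\in\Gm$ is also regarded as an automorphism. The $\Gm$-action is written $c\cdot y$.
\item $a(E,X,B)$ is the log discrepancy of a prime divisor $E$ over $(X,B)$. The number $\mld_x(X)$ is the infimum of $a(E,X,0)$ over all $E$ with center $x$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Cones}
Let $Y$ be a Gorenstein klt cone of positive dimension. Its canonical sheaf has a homogeneous generator $\omega$, unique up to a scalar. We have $c^*\omega=c^{\iota}\omega$ for $c\in\Gm$. The integer $\iota=\iota(Y)$ is the log discrepancy of the grading, so it is positive. An automorphism $t$ commuting with $\Gm$ satisfies $t^*\omega=\chi(t)\omega$ for a constant $\chi(t)$.

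If $f$ is a nonzero homogeneous function of positive degree, we call $S=\{f=1\}$ a \emph{slice}. The action map $S\times\Gm\to\{f\ne0\}$ is finite and \'etale. Hence $S$ is Gorenstein and klt.

\begin{lem}\label{lem:slice}
Let $Y$ be a locally conical Gorenstein klt cone. Let $t$ be an automorphism of finite order commuting with $\Gm$, and let $p\neq o$ be a fixed point of $t$. Then there is a $t$-equivariant isomorphism of germs
\[
(Y,p)\simeq(Y',o)\times(\CC,0).
\]
Here $Y'$ is a locally conical Gorenstein klt cone on which $t$ commutes with $\Gm$, and $t$ acts trivially on $\CC$.
\end{lem}

\begin{proof}
A homogeneous eigenfunction $f$ of $t$ with $f(p)=1$ is $t$-invariant. Choose one of positive degree, and let $S$ be its slice.

For $p'\in S$, the germ $(S,p')\times(\CC,0)$ is the vertex germ of a cone $C$. It carries a vector field that does not vanish at the vertex. Taking homogeneous parts, we find a homogeneous derivation $\partial$ and a homogeneous function $y$ on $C$ with $\partial y=1$. Thus $(C,o)\simeq(\{y=0\},o)\times(\CC,0)$. Smooth factors of analytic germs can be cancelled \cite{HM90}, so $(S,p')\simeq(\{y=0\},o)$. Hence $S$ is locally conical.

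By \cite{HM89}, the automorphism group of the algebraic germ $(S,p)$ has a reductive subgroup that contains a conjugate of every reductive subgroup. So $t$ and a contracting $\Gm$ lie in a common reductive group $L$, which acts linearly in a suitable minimal embedding of the germ. Let $T\subset L$ be a maximal torus. The cocharacters of $T$ with positive weights on the embedding space form a nonempty semigroup stable under $N_L(T)$. The sum over an orbit of $N_L(T)$ is a contracting cocharacter that is central in $L$. It identifies $(S,p)$ with the vertex germ of a cone $Y'$ on which $t$ commutes with $\Gm$. Every point of $Y'$ can be moved close to $o$, so $Y'$ is locally conical, Gorenstein and klt.
\end{proof}

\subsection{Twisted arcs and ages}

\begin{defi}
Let $Y$ be a Gorenstein klt variety of dimension $n$, or an analytic open subset of one. Let $t$ be an automorphism of finite order.
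\begin{enumerate}
\item A \emph{$t$-arc} is a map $\gamma(z)$ to $Y$, holomorphic near $0$ in some root of $z$, whose analytic continuation once around $0$ is $t\circ\gamma$.
\item A \emph{$t$-chart} is a holomorphic family $\Phi(z,\zeta)$ of $t$-arcs, with $\zeta$ in a domain of $\CC^n$, whose image meets $Y_{\reg}$ and for which
\[
\Phi(z,\cdot)^*\omega=J(z,\zeta)\,d\zeta_1\wedge\dots\wedge d\zeta_n,\qquad J\not\equiv0.
\]
Here $\omega$ is a local generator of the canonical sheaf. The \emph{weight} $\wt\Phi$ is the order of $J$ in $z$ for general $\zeta$.
\item The \emph{age} $\alpha_Y(t)$ is the infimum of the weights of all $t$-charts. If $Y$ is a cone, $\alpha^o_Y(t)$ is the infimum over the charts with $\Phi(0,\zeta)\equiv o$.
\end{enumerate}
\end{defi}

We shrink the domain of $\zeta$ freely. A meromorphic map from a manifold is holomorphic outside codimension two, so after shrinking a chart lifts to any given resolution. Since $Y$ is canonical, weights are non-negative. Their denominators divide the order of $t$, so finite infima are attained.

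Let $\pi\colon W\to Y$ be a $t$-equivariant resolution that is an isomorphism over $Y_{\reg}$. Let $\gamma$ be a $t$-arc meeting $Y_{\reg}$, with lift $\widetilde\gamma$. Then $\widetilde\gamma(0)$ is fixed by $t$. In coordinates at this point in which $t=\operatorname{diag}(\ee(\theta_j))$ with $0\le\theta_j<1$, we have $\widetilde\gamma=(z^{\theta_j}g_j(z))_j$ with $g_j$ holomorphic. Put
\[
w(\gamma)=\sum_j\theta_j+\ord_z\widetilde\gamma^*K_{W/Y},\qquad
\Phi_\gamma(z,\zeta)=\pi\Bigl(\bigl(z^{\theta_j}(g_j(z)+\zeta_j)\bigr)_j\Bigr).
\]
The number $w(\gamma)$ is determined by a finite jet of $\gamma$.

\begin{lem}\label{lem:w}
For the chart $\Phi_\gamma$ we have $\ord_zJ(z,0)=w(\gamma)$. Moreover, $\alpha_Y(t)=\inf_\gamma w(\gamma)$.
\end{lem}

\begin{proof}
The first assertion is the chain rule, and it gives $\alpha_Y(t)\le w(\gamma)$. The lift of any chart $\Phi$ has the form $(z^{\theta_j}g_j(z,\zeta))_j$. Hence $\wt\Phi=w(\gamma)+\ord_z\det(\partial g/\partial\zeta)\ge w(\gamma)$ for a general member $\gamma$ of $\Phi$.
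\end{proof}

For example, $\alpha_{\CC^n}(\operatorname{diag}(\ee(\theta_j)))=\sum_j\{\theta_j\}$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item We have $\alpha_{Y\times Y'}(t,t')=\alpha_Y(t)+\alpha_{Y'}(t')$.
\end{enumerate}
Suppose that $Y$ is a cone, that $t$ commutes with $\Gm$, and that $\Phi$ is a $t$-chart.
\begin{enumerate}
\item[(2)] The age $\alpha_Y(t)$ can be computed in any $t$-invariant neighborhood of $o$.
\item[(3)] We have $\ee(\wt\Phi)=\chi(t)$.
\item[(4)] Let $y_i$ be homogeneous generators of $\CC[Y]$ of degrees $w_i>0$, and put $\lambda(\Phi)=\min_i\ord_z(y_i\circ\Phi)/w_i$. For a rational number $\lambda\ge-\lambda(\Phi)$, the family $z^\lambda\cdot\Phi$ is a $t\ee(\lambda)$-chart of weight $\wt\Phi+\iota\lambda$. It maps $\{z=0\}$ to $o$ if and only if $\lambda>-\lambda(\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Products of charts give $\le$ in (1). Conversely, expand the Jacobian of a chart on $Y\times Y'$ by Laplace's formula. Some product of complementary minors has order at most the weight of the chart. Each of the two minors is the Jacobian of a chart on one factor, obtained by fixing the remaining parameters at general values. This proves (1). For (2), replace $\Phi$ by $c\cdot\Phi$ with $|c|$ small. Assertion (3) holds because $J$ has monodromy $\chi(t)$. Assertion (4) follows from $c^*\omega=c^\iota\omega$.
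\end{proof}

The next lemma is a form of the usual description of log discrepancies by arcs (cf.\ \cite{DL02,EMY03}).

\begin{lem}\label{lem:mld}
Let a finite group $G$ act faithfully on a quasi-projective Gorenstein klt variety $Y$. Let $X=Y/G$, and let $B$ be the divisor for which $K_X+B$ pulls back to $K_Y$. Let $F\subsetneq Y$ be a nonempty invariant closed subset. Then the minimum of $a(E,X,B)$ over all $E$ with center in $F/G$ is the minimum of $\wt\Phi$ over all $g\in G$ and all $g$-charts with $\Phi(0,\zeta)\in F$.
\end{lem}

\begin{proof}
Given $E$, take coordinates on a smooth model at a general point of $E$, the first of which defines $E$. The family $(z\zeta_1,\zeta_2,\dots,\zeta_n)$, with $\zeta_1$ near $1$, lifts to a $g$-chart on $Y$ for some $g$. Its weight is $a(E,X,B)$.

Conversely, a $g$-chart descends to a family on $X$ that is holomorphic in $z$. Lift it to a log resolution of $(X,B)$ on which the preimage of $F/G$ is also part of the simple normal crossing divisor $\sum E_i$. Suppose that the equation of $E_i$ has order $m_i$ along $z=0$. Then the Jacobian of the lift has order at least $\sum m_i$, so $\wt\Phi\ge\sum m_i\,a(E_i,X,B)$. All these log discrepancies are positive, and $m_i\ge1$ for some $E_i$ over $F/G$.
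\end{proof}

\section{Automorphisms of small age}\label{sec:small}

In this section, varieties are quasi-projective, boundaries are effective $\QQ$-divisors, and $0<\epsilon\le1$. We use the following case of Birkar's theorem.

\begin{thm}[{\cite[Theorem 1.1]{Bir23}}]\label{thm:birkar}
There is $\delta_0(d,\epsilon)\in(0,1]$ with the following property. Let $f\colon Z\to T$ be a contraction with $\dim Z\le d$. Let $(Z,B)$ be $\epsilon$-lc, with $K_Z+B\sim_{\QQ,T}0$ and $-K_Z$ big over $T$. Then $(Z,B+\delta_0f^*D)$ is lc over the generic point of $D$, for every prime divisor $D$ on $T$.
\end{thm}

We need a version with no bound on the horizontal divisors. We derive it in two steps.

\begin{lem}\label{lem:mori}
Let $f\colon Z\to T$ be a contraction with $\dim T<\dim Z\le d$, such that $Z$ is terminal and $-K_Z$ is $f$-ample. Let $(Z,B)$ be klt with $K_Z+B\sim_{\QQ,T}0$, and let $D$ be a prime divisor over $T$. Say that a prime divisor $E$ over $Z$ \emph{lies over} $D$ if $\ord_E$ restricts to $m(E)\ord_D$ with $m(E)>0$. Suppose that $a(E,Z,B)\ge\epsilon$ for all such $E$. Then
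\[
c(D):=\min_{E\text{ over }D}\frac{a(E,Z,B)}{m(E)}\ \ge\ \delta_1(d,\epsilon):=\frac{\epsilon}{2}\,\delta_0(d,\epsilon/4).
\]
\end{lem}

\begin{proof}
Put $\rho(E)=a(E,Z,B)-c(D)m(E)$, so that $\min\rho=0$. Among the $E$ with $\rho(E)\le\epsilon/2$, choose $E_0$ with $m_0=m(E_0)$ minimal. Since $\epsilon\le\epsilon/2+c(D)m_0$, it suffices to show that $1/m_0\ge\delta_0(d,\epsilon/4)$.

Let $T'$ be a smooth neighborhood of the generic point of $D$ in a model of $T$. We shrink it when needed. Let $g\colon W\to T'$ be a smooth projective model of $Z$ that maps to $Z$, contains $E_0$, and resolves $B$ and $D$. Let $B_W$ be the crepant pullback of $B$ plus $(c(D)-\frac1{2m_0})g^*D$. Then $K_W+B_W\sim_{\QQ,T'}0$. By the choice of $m_0$, every $E$ over $D$ satisfies
\begin{equation}\label{eq:rho}
a(E,W,B_W)=\rho(E)+\frac{m(E)}{2m_0}\ge\frac\epsilon2.
\end{equation}
The coefficients of $B_W$ are less than $1$, and that of $E_0$ is non-negative.

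Choose $N\ge0$ whose support consists of the horizontal $Z$-exceptional divisors and the components of $g^*D$ other than $E_0$, so that these divisors have coefficients in $(0,1)$ in $B_W+N$. Then $(W,B_W+N)$ is klt, its boundary is big over $T'$, and $K_W+B_W+N\sim_{\QQ,T'}N$. We have $g_*\mathcal O_W(kN)=\mathcal O_{T'}$ for divisible $k$. Hence a good minimal model over $T'$, which exists by \cite{BCHM}, contracts exactly the components of $N$. This model is of Fano type over $T'$.

Let $Z'$ be its relative anticanonical model, and let $B'\ge0$ be the pushforward of $B_W$. The pair $(Z',B')$ is crepant to $(W,B_W)$. The generic fiber of $Z'$ is that of $Z$, and $E_0$ is the only divisor on $Z'$ over $D$. Choose a general $A\sim_{\QQ,T'}-K_{Z'}$ with $(Z',2A)$ lc, and put $B''=(B'+A)/2$. Then
\[
a(E,Z',B'')\ge\tfrac12a(E,Z',B')+\tfrac14a(E,Z',0).
\]
This is at least $1/4$ if $E$ is horizontal, and at least $\epsilon/4$ if $E$ lies over $D$, by \eqref{eq:rho}. After shrinking $T'$, the pair $(Z',B'')$ is therefore $\epsilon/4$-lc. Theorem \ref{thm:birkar} gives $\delta_0(d,\epsilon/4)\,m_0\le1$.
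\end{proof}

\begin{lem}\label{lem:vertical}
There is $\delta_2(d,\epsilon)>0$ with the following property. Let $Z\to\mathbb A^1=\operatorname{Spec}\CC[\tau]$ be a contraction of Fano type with $\dim Z\le d$. Let $(Z,B)$ be klt with $K_Z+B\sim_{\QQ}0$. Suppose that $a(E,Z,B)\ge\epsilon$ whenever $\ord_E\tau>0$. Then $a(E,Z,B)\ge\delta_2\ord_E\tau$ for all such $E$.
\end{lem}

\begin{proof}
We use induction on $d$. The case $\dim Z=1$ is clear. Otherwise, pass to a $\QQ$-factorial terminal crepant model and run a $K_Z$-MMP over $\mathbb A^1$. This preserves the hypotheses and all log discrepancies of the pair. So we may assume that there is a Mori fiber space $Z\to T$ over $\mathbb A^1$ as in Lemma \ref{lem:mori}. The variety $T$ is of Fano type over $\mathbb A^1$ \cite[Lemma 2.8]{PS09}. Fix $E$ with $\ord_E\tau>0$, and let $D_0$ be the divisor over $T$ over which it lies.

By the canonical bundle formula \cite{Amb04}, the numbers $c(D)$ are the log discrepancies of a generalized klt pair $(T,B_T+M)$ whose log canonical divisor is $\QQ$-linearly trivial. We claim that there is a klt pair $(T,\Delta)$ with $K_T+\Delta\sim_{\QQ}0$ such that
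\[
a(D,T,\Delta)\ge c(D)/2\quad\text{for all }D,\qquad a(D_0,T,\Delta)\le2c(D_0).
\]
Take a klt pair $(T,\Theta)$ with $A=-(K_T+\Theta)$ relatively ample, and a small rational number $s>0$. On a log resolution to which $M$ descends, $(1-s)M+sA$ is relatively nef and big. It is thus equivalent to the sum of a general ample $\QQ$-divisor and an arbitrarily small effective one. Adding the pushforward of this sum to $(1-s)B_T+s\Theta$ gives $\Delta$.

By Lemma \ref{lem:mori}, the induction hypothesis applies to $(T,\Delta)$ with $\epsilon'=\delta_1(d,\epsilon)/2$. Hence
\[
\frac{a(E,Z,B)}{\ord_E\tau}\ge\frac{c(D_0)}{\ord_{D_0}\tau}\ge\frac12\,\delta_2(d-1,\epsilon').\qedhere
\]
\end{proof}

\begin{prop}\label{prop:small}
Let $P$ be a Gorenstein klt cone with $1\le\dim P\le d$. Let $G$ be a finite group acting on $P$ and commuting with $\Gm$. Suppose that the character $\chi$ of $G$ has order $r>1/\delta_2(d,\epsilon/2)$. Then there are $h\in G$, a root of unity $c\in\Gm$, and $\eta>0$ such that
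\[
\chi(h)=\ee(-\eta),\qquad\alpha_P(hc)+\eta<\epsilon.
\]
\end{prop}

\begin{proof}
Let $G$ act on the line $\CC$, with coordinate $u$, through $\chi^{-1}$. Give $u$ degree zero, and consider the contraction
\[
Z=\operatorname{Proj}\bigl(\CC[P][u]\bigr)^G\longrightarrow\operatorname{Spec}\CC[\tau],\qquad\tau=u^r.
\]
The variety $Z$ is covered by the open sets $(S\times\CC)/(G\times\mu_k)$, where $S$ is the slice of a $G$-invariant function of degree $k$. Their branch divisors glue to a klt pair $(Z,B)$. Let $\omega'$ be the contraction of $\omega$ with the Euler vector field. The form $\omega'\wedge du$ generates the canonical sheaf of each $S\times\CC$. It is $G$-invariant and has degree $\iota>0$. Hence $-(K_Z+B)\sim_{\QQ}\mathcal O(\iota)$ is relatively ample. Choose a general $A\sim_{\QQ}-(K_Z+B)$ with $(Z,B+2A)$ klt.

Suppose that $a(E,Z,B)\ge\epsilon$ for all $E$ with $\ord_E\tau>0$. Then Lemma \ref{lem:vertical} applies to $(Z,B+A)$ with $\epsilon/2$. However, the image $E$ of $\{u=0\}$ satisfies $a(E,Z,B)/\ord_E\tau=1/r$. This contradicts the assumption on $r$.

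By Lemma \ref{lem:mld}, there are therefore a slice $S$, an element $(h,c)\in G\times\mu_k$, and an $(h,c)$-chart on $S\times\CC$ of weight less than $\epsilon$, along which $u$ has some order $\eta>0$. The monodromy of $u$ gives $\ee(\eta)=\chi(h)^{-1}$. Expanding the Jacobian along the row of $u$, we get $\alpha_S(hc)+\eta<\epsilon$. Finally, $\alpha_P(hc)\le\alpha_S(hc)$, because $S\times\Gm\to P$ is \'etale.
\end{proof}

\section{Deformations of twisted discs}\label{sec:disc}

Let $Y$ be a Gorenstein klt cone of dimension $n$, and let $\Gamma$ be a finite abelian group of automorphisms commuting with $\Gm$. Embed $Y$ in $\CC^N$ by homogeneous $\Gamma$-eigenfunctions $y_i$ of degrees $w_i>0$. Fix a $(\Gamma\times\Gm)$-equivariant resolution $\pi\colon W\to Y$ that is an isomorphism over $Y_{\reg}$.

Choose a finite map $x\colon Y\to\CC^n$ given by homogeneous $\Gamma$-invariant functions. Write
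\[
dx_1\wedge\dots\wedge dx_n=H\omega.
\]
The function $H$ is homogeneous and $\Gamma$-semi-invariant. By purity of the branch locus, $x$ is \'etale on $\{H\ne0\}$. In particular, this open set is smooth.

\begin{defi}
Let $\Delta\subset\CC$ be a closed disc. A \emph{twisted disc} is a multivalued map $f\colon\Delta\to Y$, given in the form
\[
y_i=u_i(z)\prod_j(z-z_j)^{c_{ij}}.
\]
Here the $u_i$ are holomorphic near $\Delta$, and the $z_j$ are finitely many interior points, not necessarily distinct, called the \emph{twisted points}. The exponents satisfy $0\le c_{ij}<1$ and $\operatorname{diag}(\ee(c_{ij}))_i\in\Gamma$ for each $j$. We also require $H\circ f\ne0$ on $\partial\Delta$. In a \emph{family} of twisted discs, the $u_i$ and the $z_j$ vary holomorphically.
\end{defi}

Fix $d>0$, and let $\mathcal P_d$ be the space of $n$-tuples of polynomials in $z$ of degree less than $d$. For small $\psi\in\mathcal P_d$, the map $x\circ f+\psi$ has a unique lift $f_\psi$ close to $f$ near $\partial\Delta$. Dividing its coordinates by $\prod_j(z-z_j)^{c_{ij}}$, we obtain single-valued functions $u_{\psi,i}$ near $\partial\Delta$. Let $\mathcal D(f)$ be the germ at $0$ of the set of those $\psi$ for which all $u_{\psi,i}$ extend holomorphically to $\Delta$. It is an analytic germ, defined by the equations
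\begin{equation}\label{eq:D}
\oint_{\partial\Delta}z^ku_{\psi,i}(z)\,dz=0\qquad(k\ge0,\ 1\le i\le N).
\end{equation}
By Cauchy's formula, the $f_\psi$ form a family of twisted discs over $\mathcal D(f)$.

For an interior point $b$, let $\mathcal D(f,b)$ be the germ attached to the restriction of $f$ to a small disc around $b$. By the maximum principle and the uniqueness of lifts, it is independent of this disc, and $\mathcal D(f)=\bigcap_b\mathcal D(f,b)$. We define
\[
\kappa(f,b)=\codim_{\mathcal P_d}\mathcal D(f,b)-\ord_b(H\circ f).
\]
This number is zero for all but finitely many $b$.

\begin{lem}\label{lem:semi}
Let $f^s$ be a family of twisted discs, for $s$ near $0$. Suppose that the twisted points of $f^0$ and the zeros of $H\circ f^0$ all lie at $0$. Then $\kappa(f^0,0)\le\sum_b\kappa(f^s,b)$ for all small $s$.
\end{lem}

\begin{proof}
The equations \eqref{eq:D} are holomorphic in $(\psi,s)$. By the semi-continuity of fiber dimension and the smoothness of $\mathcal P_d$,
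\[
\codim\mathcal D(f^0)\le\codim\mathcal D(f^s)\le\sum_b\codim\mathcal D(f^s,b).
\]
The sum $\sum_b\ord_b(H\circ f^s)$ is constant, by the argument principle for $H^{|\Gamma|}\circ f^s$.
\end{proof}

\begin{lem}\label{lem:lower}
Suppose that at most one twisted point of $f$ lies at $b$, and let $\gamma(z)=f(b+z)$. Then $\kappa(f,b)\le w(\gamma)$. In particular, $\kappa(f,b)\le0$ if $b$ is not twisted and $f(b)\in Y_{\reg}$.
\end{lem}

\begin{proof}
We may assume that $b=0$. Let $\mathcal A$ be the Banach algebra of continuous functions on a small closed disc that are holomorphic in its interior. The map $x\circ\Phi_\gamma$ is single-valued. It defines a holomorphic map
\[
(\mathcal A^n,0)\to(\mathcal A^n,x\circ f),\qquad\zeta(z)\mapsto x\bigl(\Phi_\gamma(z,\zeta(z))\bigr).
\]
Its derivative at $0$ is multiplication by a matrix with determinant $(H\circ\gamma)\,J(z,0)$. By Lemma \ref{lem:w}, this determinant has order $k=\ord_0(H\circ f)+w(\gamma)$. So the derivative is injective with closed image of codimension $k$, and the map embeds $(\mathcal A^n,0)$ as a submanifold of codimension $k$. The set of $\psi\in\mathcal P_d$ for which $x\circ f+\psi$ lies on this submanifold has codimension at most $k$, and it is contained in $\mathcal D(f,0)$.
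\end{proof}

\begin{lem}\label{lem:upper}
Let $t\in\Gamma$ be the monodromy of $f$ at $0$, and let $e=\ord_0(H\circ f)$. If $d>\kappa(f,0)+e$, then $\alpha_Y(t)\le\kappa(f,0)$.
\end{lem}

\begin{proof}
Restrict $f$ to a small disc $\Delta$ around $0$, and put $k=\kappa(f,0)+e$. A small representative of $\mathcal D(f)$ contains a locally closed submanifold $M$ of codimension $k$ in $\mathcal P_d$. The zero set of $H\circ f_\psi$ is finite over $M$, and it contains the indeterminacy locus of the lift of the family to $W$. So we can choose $\psi\in M$ such that the lift $\widetilde f$ is holomorphic near $\Delta\times\{\psi\}$, in a root of $z$. Let $b_0=0$, and let $b_1,\dots,b_l$ be the other zeros of $H\circ f_\psi$. The orders $e_j$ of $H\circ f_\psi$ at these points satisfy $\sum_je_j=e$.

Let $\mathcal O_j$ be the ring of holomorphic germs at $b_j$. We differentiate the identity $x\circ\pi\circ\widetilde f=x\circ f+\psi$ along $M$. For $j\ge1$, this shows that the germ at $b_j$ of any element of $T_\psi M$ lies in the image $N_j\subset\mathcal O_j^n$ of $d(x\circ\pi)$ along $\widetilde f_\psi$. Since $K_{W/Y}\ge0$, the colength of $N_j$ is at least $e_j$. Near $b_0$, the family factors through $\Phi_\gamma$, where $\gamma$ is the germ of $f_\psi$. So the germs at $b_0$ lie in the image $N_0$ of $\partial(x\circ\Phi_\gamma)/\partial\zeta$ at $\zeta=0$. The colength of $N_0$ is $e_0+w(\gamma)\ge e_0+\alpha_Y(t)$.

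Suppose that $e+\alpha_Y(t)>k$. Then there are submodules $N'_j\supset N_j$ whose colengths $k_j$ add up to $k+1$. We have $N'_j\supset(z-b_j)^{k_j}\mathcal O_j^n$ and $d\ge k+1$. Hence $\mathcal P_d\to\bigoplus_j\mathcal O_j^n/N'_j$ is surjective. Its kernel has codimension $k+1$ and contains $T_\psi M$, a contradiction.
\end{proof}

\section{Subadditivity of ages}\label{sec:sub}

\begin{thm}\label{thm:sub}
Let $Y$ be a Gorenstein klt cone. Let $t_1,t_2$ be automorphisms of finite order that commute with each other and with $\Gm$. Then $\alpha_Y(t_1t_2)\le\alpha_Y(t_1)+\alpha_Y(t_2)$.
\end{thm}

If $Y$ is smooth, this follows from $\{\theta+\theta'\}\le\{\theta\}+\{\theta'\}$. We may therefore assume that $Y$ is singular and that the right-hand side is finite. We keep the notation of Section \ref{sec:disc}, with $\Gamma=\langle t_1,t_2\rangle$. Write $t_1=\operatorname{diag}(\ee(a_i))$ and $t_2=\operatorname{diag}(\ee(b_i))$, with $a_i,b_i\in[0,1)$. We use two results on rational curves.

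\begin{thm}[{\cite{Xu26}; see also \cite[Corollary 6.2]{CT26}}]\label{thm:xu}
The smooth locus of a klt Fano variety contains a very free rational curve.
\end{thm}

\begin{thm}[\cite{TZ19}]\label{thm:tz}
An isotrivial smooth projective rationally connected variety over the function field of a complex curve satisfies weak approximation at all places.
\end{thm}

\subsection{Rational curves on the projective cone}
Let $\overline Y=((Y\times\CC)\setminus\{(o,0)\})/\Gm$, where $\CC$ has weight one. This is a klt Fano variety containing $Y$, with $-K_{\overline Y}=\mathcal O(\iota+1)$. Let $U\subset\overline Y$ be the image of the set of points of $Y_{\reg}\times\CC$ with trivial stabilizer. Then $U$ is smooth and its complement has codimension at least two. By Theorem \ref{thm:xu} and \cite[II.3.7]{Kol96}, it contains very free rational curves.

A nonconstant map $\PP^1\to U$ lifts to a homogeneous map $\CC^2\setminus\{0\}\to Y_{\reg}\times\CC$. We forget the last factor and use curves through two general points. This gives $k>0$, a point $p\in Y_{\reg}$ and a dense open set $Y_0\subset Y$ with the following property.
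\begin{quote}
$(\star)$ For each $y\in Y_0$ there is a polynomial map $F\colon\CC\to Y_{\reg}$ with $F(0)=y$ and
\[
F_i(\tau)=y_i(p)\,\tau^{kw_i}+(\text{terms of lower degree}).
\]
\end{quote}
Indeed, the curves give this up to the $\Gm$-action on $y$ and on $p$, and we can then replace $F$ by $c\cdot F(c'\tau)$. We may assume that $Y_0$ is invariant under $\Gamma\times\Gm$, that $H\ne0$ on $Y_0$, and that each point of $Y_0$ lies on a very free curve in $U$.

\begin{prop}\label{prop:surface}
There are an integer $l\ge2$ and a multivalued map $\varphi$ from a small bidisc to $Y$, of the form
\[
y_i=z^{a_i}(z-\sigma^l)^{b_i}u_i(z,\sigma)
\]
with $u_i$ holomorphic, that has the following properties.
\begin{enumerate}
\item We have $H\circ\varphi\not\equiv0$, and $\varphi(z,\sigma)\in Y_{\reg}$ if $z\sigma(z-\sigma^l)\ne0$.
\item For $\sigma\ne0$, the germs of $\varphi(\cdot,\sigma)$ at $0$ and at $\sigma^l$ have $w=\alpha_Y(t_1)$ and $w=\alpha_Y(t_2)$, respectively.
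\item Near each point $(z_0,0)$ with $z_0\ne0$, every branch of $\varphi$ extends to a holomorphic map $\Psi(z,\sigma,\tau)$ to $Y$. That is, $\Psi(z,\sigma,0)=\varphi(z,\sigma)$. Moreover, $\Psi(z,\sigma,\tau)\in Y_{\reg}$ for $\tau\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a section with prescribed jets.}
Extend $W$ to a projective equivariant resolution $\overline W\to\overline Y$ that is an isomorphism over $U$. We may choose $W$ and $\overline W$ so that $\overline W\setminus U$ is a divisor. Twist $\overline W$ by the $\Gamma$-cover of $C=\PP^1\setminus\{0,1,\infty\}$ with monodromy $t_1$ at $0$ and $t_2$ at $1$. Complete the result to a smooth projective variety $\mathcal W\to\PP^1$. Let $\mathcal E\subset\mathcal W$ be the closure of the twist of $\overline W\setminus U$. Over $C$, the pair $(\mathcal W,\mathcal E)$ is analytically locally trivial. A section that generically lies in the twist of $Y_{\reg}$ has the form
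\begin{equation}\label{eq:section}
y_i=z^{a_i}(z-1)^{b_i}r_i(z),\qquad r_i\in\CC(z).
\end{equation}

By Lemma \ref{lem:w}, there are $t_j$-arcs $\gamma_j$ with $w(\gamma_j)=\alpha_Y(t_j)$ for $j=1,2$. They define local sections of $\mathcal W$ at $0$ and at $1$. By Theorem \ref{thm:tz}, some global section agrees with them to a high enough order to have the same values of $w$, and has a value in $Y_0$ at $z=2$. From now on, all sections are required to have these jets at $0$ and $1$ and this value at $2$.

Let $\nu$ be the intersection number of the section with $\mathcal E$. Attach to it many very free curves contained in the copies of $U$ in general fibers, and smooth the resulting comb with the prescribed jets fixed (\cite[II.7]{Kol96}, \cite{HT06}). We obtain a section whose normal bundle has summands of arbitrarily large degree. Its intersection number with $\mathcal E$ is still $\nu$, because the teeth are disjoint from $\mathcal E$.

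\emph{Step 2: moving the intersection with $\mathcal E$.}
Let $z_1,\dots,z_m\in C$ be the points at which this section meets $\mathcal E$. Given nearby points $z'_j$, transport the $\nu$-jet at $z_j$ to $z'_j$ by the local trivialization. Since the normal bundle is sufficiently positive, there is a nearby section with these jets and with the same $\nu$-jets at $0,1,\infty$. As the intersection number is $\nu$, this section meets $\mathcal E$ over $C$ only at the $z'_j$.

Consider the tuples $(z'_j)\in C^m$ for which some section of the same degree meets $\mathcal E$ over $C$ only at the $z'_j$. They form a constructible set with an interior point, which therefore contains a dense Zariski open set. This open set contains $(c_1/s,\dots,c_m/s)$ for fixed general $c_j$ and all but finitely many $s$. After a substitution $s=\sigma^l$, with $l\ge2$ sufficiently divisible, we can choose the corresponding sections to depend algebraically on $\sigma$ and to be meromorphic at $\sigma=0$.

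Replace $z$ by $z/\sigma^l$ in \eqref{eq:section}. For small $\sigma\ne0$, we get maps that are twisted at $0$ and $\sigma^l$, and that take values in $U$ elsewhere on a fixed disc $|z|<\min_j|c_j|$. Apply the $\Gm$-action by a polynomial in $z$ that clears all poles. We choose it so that, on this disc, its divisor is the pullback of the divisor at infinity of $U$. The resulting maps take values in $Y_{\reg}$ on the disc, away from $0$ and $\sigma^l$. Finally, apply a large power of $\sigma\in\Gm$. Neither operation changes $w$, since $\pi$ is $\Gm$-equivariant. We obtain a map $\varphi_0$ of the required form that satisfies (1) and (2). Its coordinates are algebraic over $\CC(z,\sigma)$, and its general value lies in $Y_0$.

\emph{Step 3: property \textup{(3)}.}
By $(\star)$, there is a family $F_{z,\sigma}$ of maps as in $(\star)$ with $F_{z,\sigma}(0)=\varphi_0(z,\sigma)$, whose coefficients are algebraic over $\CC(z,\sigma)$. Replace $\sigma$ by a suitable power. By Puiseux's theorem over $\CC(z)$, the following then holds near $(z_0,0)$ for all but finitely many $z_0$. The family is defined and holomorphic for $\sigma\neq0$, and its coefficients have poles along $\sigma=0$ of order bounded independently of $z_0$. For a large integer $L$, put
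\[
\Psi(z,\sigma,\tau)=\sigma^{kL}\cdot F_{z,\sigma}(\tau/\sigma^L),\qquad\varphi=\sigma^{kL}\cdot\varphi_0.
\]
This multiplies the coefficient of $\tau^j$ in the $i$-th coordinate of $F_{z,\sigma}$ by $\sigma^{L(kw_i-j)}$. Hence $\Psi$ is holomorphic, and $\Psi(z,0,\tau)=\tau^k\cdot p$. For $\sigma\ne0$, it takes values in $Y_{\reg}$. So $\varphi$ satisfies (1)--(3) on a smaller bidisc.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}
Choose $c\ne0$ such that $H\circ\varphi$ does not vanish identically on the line $z=c\sigma$. On a small disc with coordinate $\sigma$, consider
\[
f^s(\sigma)=\varphi(s+c\sigma,\sigma).
\]
By the Weierstrass preparation theorem, this is a family of twisted discs. Its twisted points $\sigma_1(s)$ and $\sigma_2(s)$ are the intersections of the line $z=s+c\sigma$ with $\{z=0\}$ and $\{z=\sigma^l\}$. For small $s\ne0$, the points $\sigma_1(s)$, $\sigma_2(s)$ and $0$ are distinct. For $s=0$ they coincide, and $f^0$ has monodromy $t_1t_2$. Fix
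\[
d>\alpha_Y(t_1)+\alpha_Y(t_2)+\ord_0(H\circ f^0),
\]
and let $s\ne0$ be small and general.

The map $\varphi$ lifts to $W$ near general points of $\{z=0\}$ and $\{z=\sigma^l\}$. At such a point, $w$ has the same value on all transversal arcs. By Proposition \ref{prop:surface}(2) and Lemma \ref{lem:lower},
\[
\kappa(f^s,\sigma_j(s))\le\alpha_Y(t_j)\qquad(j=1,2).
\]
By Proposition \ref{prop:surface}(3), the germ of $f^s$ at $0$ deforms to untwisted discs in $Y_{\reg}$. So $\kappa(f^s,0)\le0$ by Lemmas \ref{lem:semi} and \ref{lem:lower}. At every other point we have $\kappa\le0$, by Proposition \ref{prop:surface}(1) and Lemma \ref{lem:lower}. Lemma \ref{lem:semi} now gives $\kappa(f^0,0)\le\alpha_Y(t_1)+\alpha_Y(t_2)$. By Lemma \ref{lem:upper} and the choice of $d$, we have $\alpha_Y(t_1t_2)\le\kappa(f^0,0)$. \qed

\section{The index conjecture for locally conical varieties}\label{sec:main}

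We first bound the ages of all powers of an automorphism in terms of the $\Gm$-actions on a sequence of cones.

\begin{prop}\label{prop:tower}
Let $Y$ be a locally conical Gorenstein klt cone of dimension $n\ge1$. Let $t$ be an automorphism of finite order commuting with $\Gm$, and let $\Phi$ be a $t$-chart. Then there are Gorenstein klt cones $Y_1=Y,Y_2,\dots,Y_n$ with $\dim Y_k=n+1-k$, and non-negative rational numbers $\lambda_1=\lambda(\Phi),\lambda_2,\dots,\lambda_n$, with the following property.

Let $m\in\ZZ$ and $\Lambda\in\QQ$ with $\Lambda<m$. Let $h$ be an automorphism of $Y$ of finite order commuting with $t$ and $\Gm$. Then
\[
\alpha_Y(ht^m)\le(m-\Lambda)\wt\Phi+\alpha_{Y_1}\bigl(h\,\ee(\Lambda\lambda_1)\bigr)+\sum_{k=2}^n\alpha_{Y_k}\bigl(\ee(\Lambda\lambda_k)\bigr).
\]
If $\lambda_1>0$, the same bound holds for $\alpha^o_Y(ht^m)$.
\end{prop}

\begin{proof}
We use induction on $n$. Put $t'=t\,\ee(-\lambda_1)$. By Lemma \ref{lem:basic}(4), $z^{-\lambda_1}\cdot\Phi$ is a $t'$-chart of weight $\wt\Phi-\iota\lambda_1$. A general member of this chart has center $p\ne o$, and $p$ is fixed by $t'$. Let $Y_2$ be the cone given by Lemma \ref{lem:slice} for $t'$ and $p$. By Lemma \ref{lem:basic}(1) and (2),
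\[
\alpha_{Y_2}(t')\le\wt\Phi-\iota\lambda_1,\qquad\alpha_Y(t'^m)\le\alpha_{Y_2}(t'^m).
\]
Apply the induction hypothesis, with $h=1$, to a $t'$-chart of minimal weight on $Y_2$. We obtain $Y_k$ and $\lambda_k$ for $k\ge2$ such that
\begin{equation}\label{eq:ind}
\alpha_Y(t'^m)\le(m-\Lambda)(\wt\Phi-\iota\lambda_1)+\sum_{k=2}^n\alpha_{Y_k}\bigl(\ee(\Lambda\lambda_k)\bigr).
\end{equation}
If $n=1$, then $t'=1$, and \eqref{eq:ind} holds with an empty sum.

Now write
\[
ht^m=t'^m\cdot h\,\ee(\Lambda\lambda_1)\cdot\ee\bigl((m-\Lambda)\lambda_1\bigr).
\]
Apply Theorem \ref{thm:sub} to the first two factors, and Lemma \ref{lem:basic}(4) to the third. This gives
\[
\alpha_Y(ht^m)\le\alpha_Y(t'^m)+\alpha_Y\bigl(h\,\ee(\Lambda\lambda_1)\bigr)+(m-\Lambda)\iota\lambda_1,
\]
and the same bound for $\alpha_Y^o(ht^m)$ if $\lambda_1>0$. Together with \eqref{eq:ind}, this proves the assertion.
\end{proof}

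\begin{thm}\label{thm:main}
Let $X$ be a locally conical klt variety of dimension $n$, and let $x\in X$ be a closed point. Let $q$ be a positive integer with $q\cdot\mld_x(X)\in\ZZ$. Then the Cartier index $r$ of $K_X$ at $x$ satisfies
\[
r\le\delta_2\Bigl(\frac{n(n+1)}2+1,\ \frac1{2q}\Bigr)^{-1}.
\]
\end{thm}

\begin{proof}
Both $r$ and $a=\mld_x(X)$ are analytic invariants, so we may assume that $X$ is a cone with vertex $x$. Let $Y\to X$ be the index one cover defined by a homogeneous generator of $\mathcal O_X(rK_X)$. Then $Y$ is a Gorenstein klt cone. The Galois group $G=\mu_r$ commutes with $\Gm$, acts freely in codimension one, and acts on $\omega$ by a faithful character $\chi$. Every germ of $Y$ is the index one cover of a germ of $X$. Hence $Y$ is locally conical.

By Lemma \ref{lem:mld},
\begin{equation}\label{eq:min}
a=\min_{g\in G}\alpha_Y^o(g).
\end{equation}
Choose $g\in G$ and a $g$-chart $\Phi$ with $\Phi(0,\zeta)\equiv o$ and $\wt\Phi=a$. Then $\chi(g)=\ee(a)$. Let $Y_k$ and $\lambda_k$ be given by Proposition \ref{prop:tower}. We have $\lambda_1>0$. Put
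\[
P=\prod_{k\,:\,\lambda_k>0}Y_k\times\CC.
\]
Choose $D\in\QQ_{>0}$ such that the numbers $D\lambda_k$ and $D/q$ are integers with greatest common divisor $1$. Let $c\in\Gm$ act by $c^{D\lambda_k}$ on $Y_k$ and by $c^{D/q}$ on $\CC$. Let $G$ act through the factor $Y_1=Y$. Then $P$ is a Gorenstein klt cone of dimension at most $n(n+1)/2+1$, and $G$ acts on its volume form by $\chi$.

Suppose that $r$ exceeds the stated bound. Proposition \ref{prop:small}, with $\epsilon=1/q$, gives $h\in G$, a root of unity $c=\ee(\Lambda/D)$, and $\eta>0$ with $\chi(h)=\ee(-\eta)$. By Lemma \ref{lem:basic}(1), they satisfy
\begin{equation}\label{eq:small}
\alpha_{Y_1}\bigl(h\,\ee(\Lambda\lambda_1)\bigr)+\sum_{k=2}^n\alpha_{Y_k}\bigl(\ee(\Lambda\lambda_k)\bigr)+\Bigl\{\frac\Lambda q\Bigr\}+\eta<\frac1q.
\end{equation}
The terms with $\lambda_k=0$ are zero. Put $m=1+q\lfloor\Lambda/q\rfloor$. Then $m-\Lambda=1-q\{\Lambda/q\}$ lies in $(0,1]$ by \eqref{eq:small}. Proposition \ref{prop:tower} and \eqref{eq:small} give
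\[
\alpha_Y^o(hg^m)<a+1-\eta.
\]
On the other hand, $(m-1)a$ is an integer, so $\chi(hg^m)=\ee(a-\eta)$. By Lemma \ref{lem:basic}(3), we have $\alpha_Y^o(hg^m)\in a-\eta+\ZZ$. It follows that
\[
\alpha_Y^o(hg^m)\le a-\eta<a,
\]
which contradicts \eqref{eq:min}.
\end{proof}

\begin{cor}\label{cor:main}
Conjecture \ref{conj} holds for locally conical klt varieties. In particular, it holds for the two classes in Corollary \ref{cor:intro}.
\end{cor}

\begin{proof}
The minimal log discrepancy of a klt variety is rational, so the first assertion follows from Theorem \ref{thm:main}. An isolated quasi-homogeneous klt singularity is the vertex of a cone that is smooth elsewhere, and such a cone is locally conical.

By Luna's slice theorem \cite{Lun73}, every germ of $V/\!\!/G$ is isomorphic to the germ at the origin of $V'/\!\!/G'$, for a linear representation $V'$ of a reductive group $G'$. The degree grading makes $V'/\!\!/G'$ a cone, so $V/\!\!/G$ is locally conical. It is of klt type by \cite{BGLM}, and is therefore klt on its $\QQ$-Gorenstein locus.
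\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004).

\bibitem[Amb09]{Amb09} F.~Ambro, \emph{On the classification of toric singularities}, Contemp. Math. \textbf{502}, Amer. Math. Soc., 2009.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BGLM24]{BGLM} L.~Braun, D.~Greb, K.~Langlois, and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. \textbf{237} (2024).

\bibitem[CH21]{CH21} G.~Chen and J.~Han, \emph{Boundedness of $(\epsilon,n)$-complements for surfaces}, Adv. Math. \textbf{383} (2021).

\bibitem[CT26]{CT26} J.-C.~Chen and H.-H.~Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

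\bibitem[DL02]{DL02} J.~Denef and F.~Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002).

\bibitem[Dri02]{Dri02} V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003).

\bibitem[GK00]{GK00} M.~Grinberg and D.~Kazhdan, \emph{Versal deformations of formal arcs}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[HT06]{HT06} B.~Hassett and Y.~Tschinkel, \emph{Weak approximation over function fields}, Invent. Math. \textbf{163} (2006).

\bibitem[HM89]{HM89} H.~Hauser and G.~M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. \textbf{113} (1989).

\bibitem[HM90]{HM90} H.~Hauser and G.~M\"uller, \emph{The cancellation property for direct products of analytic space germs}, Math. Ann. \textbf{286} (1990).

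\bibitem[Kaw15]{Kaw15} M.~Kawakita, \emph{The index of a threefold canonical singularity}, Amer. J. Math. \textbf{137} (2015).

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{The minimal discrepancy of a 3-fold terminal singularity}, appendix to V.~V.~Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KN15]{KN15} J.~Koll\'ar and A.~N\'emethi, \emph{Holomorphic arcs on singularities}, Invent. Math. \textbf{200} (2015).

\bibitem[LZ25]{LZ} C.~Li and Z.~Zhou, \emph{Minimal log discrepancy and orbifold curves}, preprint, 2025.

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[NS22]{NSa} Y.~Nakamura and K.~Shibata, \emph{Shokurov's index conjecture for quotient singularities}, arXiv preprint, 2022.

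\bibitem[NS26]{NSb} Y.~Nakamura and K.~Shibata, \emph{A non-klt counterexample to Shokurov's index conjecture}, arXiv:2608.28038.

\bibitem[PS09]{PS09} Yu.~G.~Prokhorov and V.~V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[TZ19]{TZ19} Z.~Tian and H.~R.~Zong, \emph{Weak approximation for isotrivial families}, J. Reine Angew. Math. \textbf{752} (2019).

\bibitem[Xu26]{Xu26} Z.~Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\end{thebibliography}

\end{document}
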